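# Global regularity for non-isothermal two-phase flows and for Frémond's model in two dimensions, with Fourier's law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the thermodynamically consistent Navier–Stokes–Cahn–Hilliard system of Eleuteri, Rocca and Schimperna has global smooth solutions in two dimensions when the heat conductivity and the specific heat are constant. The data are arbitrary of finite energy, and the potential may be polynomial or logarithmic. The same holds for the Allen–Cahn version. This settles the two-dimensional global well-posedness problem for Frémond's full model of phase transitions. The main tool is a monotonicity formula for a renormalised entropy, measured relative to the phase field at a terminal time.

## 1. The problem and the results

Let $\Omega$ be the flat torus $\mathbb T^2$ or a smooth bounded connected domain in $\mathbb R^2$. Fix $\nu,\kappa>0$ and write $D_t=\partial_t+u\cdot\nabla$. We study

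$$
\begin{aligned}
&D_tu+\nabla\pi=\nu\Delta u-\operatorname{div}(\nabla\varphi\otimes\nabla\varphi),\qquad \operatorname{div}u=0,\\
&D_t\varphi=v,\qquad \mu=-\Delta\varphi+F'(\varphi)-\theta,\\
&D_t\theta+\theta v-\kappa\Delta\theta=S:=\nu|\nabla u|^2+\sigma,
\end{aligned}\tag{1.1}
$$

with one of the two closures

$$
\text{(CH)}\quad v=\Delta\mu,\ \ \sigma=|\nabla\mu|^2;\qquad\qquad \text{(AC)}\quad v=-\mu,\ \ \sigma=\mu^2 .
$$

On $\partial\Omega$ we impose $u=0$ and $\partial_n\varphi=\partial_n\theta=0$, and for (CH) also $\partial_n\mu=0$. On the torus we normalise $\int u=0$ by a Galilean transformation.

We also allow the versions *without flow*, where $u\equiv0$ and the first line of (1.1) is dropped. Without flow, (AC) is Frémond's full model [1]:

$$
\theta_t+\theta\varphi_t-\kappa\Delta\theta=\varphi_t^2,\qquad \varphi_t-\Delta\varphi+F'(\varphi)=\theta. \tag{1.2}
$$

### Previous results

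Eleuteri, Rocca and Schimperna introduced (CH) in [2]. In [3] they constructed global strong solutions on $\mathbb T^2$ for potentials of polynomial growth, with $\kappa$ replaced by $1+\theta^q$, $q\ge2$. They left the logarithmic potential open. Eleuteri, Gatti and Schimperna [4] obtained uniqueness and a global attractor under the same growth condition on the conductivity. See [5] for the system without flow.

That growth condition is essential to these arguments. It makes the entropy control $\iint|\nabla\theta|^2$, and hence $\iint S$. Under Fourier's law the entropy controls only $\iint|\nabla\log\theta|^2$ and $\iint S/\theta$. For constant conductivity and specific heat, the best global result I know is Lasarzik's [6]: measure-valued and dissipative solutions, with weak–strong uniqueness.

For (1.2), global strong solutions were known in one dimension (Luterotti and Stefanelli [7]). In higher dimensions, Lasarzik, Rocca and Schimperna [8] constructed local strong solutions and global weak solutions, the latter satisfying energy and entropy inequalities in place of the heat equation. They state that global well-posedness is open in both two and three dimensions.

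### New results

We assume $F''\ge-\lambda$ for some $\lambda\ge0$, and that $F$ is of one of two types.

* **Regular:** $F\in C^\infty(\mathbb R)$, $F(r)\ge c|r|-C$ and $|F'(r)|\le Ce^{C|r|}$.
* **Singular:** $F\in C([-1,1])\cap C^\infty((-1,1))$, and $\pm F'(\pm(1-s))/\sqrt{|\log s|}\to+\infty$ as $s\downarrow0$.

The potential $(r^2-1)^2$ is regular. The potential $F_{\log}(r)-\frac\lambda2r^2$ is singular, where $F_{\log}(r)=(1+r)\log(1+r)+(1-r)\log(1-r)$.

Let $\mathbb P$ be the Leray projection, $A$ the Stokes operator and $V^s=D(A^{s/2})$. Let $H_N^s=D((1-\Delta)^{s/2})$, with Neumann or periodic conditions. The space of regular states $(u,\varphi,\theta)$ is

$$
\mathcal X=V^{17/8}\times H_N^{j}\times H_N^{23/8},\qquad j=\tfrac{33}8\ \text{for (CH)},\quad j=\tfrac{25}8\ \text{for (AC)}.
$$

Put $\mathcal O=\mathcal X$ for regular $F$, and $\mathcal O=\mathcal X\cap\{\|\varphi\|_\infty<1\}$ for singular $F$. The energy is

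$$
E=\int_\Omega\Big(\tfrac12|u|^2+\tfrac12|\nabla\varphi|^2+F(\varphi)+\theta\Big).
$$

**Theorem 1.** *Consider (CH) or (AC), with or without flow, and with $F$ regular or singular. Let $u_0\in V^0$, $\varphi_0\in H^1$ and $0\le\theta_0\in L^1$, with $\theta_0\not\equiv0$. If $F$ is singular, assume that $|\varphi_0|\le1$ and that its mean $\bar\varphi_0$ lies in $(-1,1)$. Then there is a global solution with the following properties.*

**(a)** *It is $C^\infty$ on $\overline\Omega\times(0,\infty)$ and has $\theta>0$ there. It conserves $E$ and attains the data strongly in $L^2\times H^1\times L^1$.*

**(b)** *If the data lie in $\mathcal O$, the solution belongs to $C([0,\infty);\mathcal O)$ and is unique in this class.*

**(c)** *With $\gamma=1$ for (AC) and $\gamma=2$ for (CH),*

$$
\int_\Omega\big(|\nabla u|^2+\sigma+\theta^2\big)(t)\le C(1+t^{-\gamma})\qquad\text{for all }t>0. \tag{1.3}
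$$

*Here $C$ depends only on $\Omega,\nu,\kappa,F$, an upper bound for $E$, and, for singular (CH), on $\bar\varphi_0$.*

**(d)** *For $t\ge\tau>0$ the solution stays in a compact subset of $\mathcal O$ that depends only on $\tau$ and the same quantities. In particular $\theta\le C_\tau$, and $|\varphi|\le1-\delta_\tau$ for singular $F$. Every limit point as $t\to\infty$ is an equilibrium.*

The estimates also cover the obstacle version of (1.2), the form in which Frémond's model is usually posed.

**Theorem 2.** *Let $F_0\in C^\infty([-1,1])$, let $\varphi_0\in H^2_N$ with $|\varphi_0|\le1$, and let $0\le\theta_0\in H^1$. Then*

$$
\theta_t+\theta\varphi_t-\kappa\Delta\theta=\varphi_t^2,\qquad \varphi_t-\Delta\varphi+F_0'(\varphi)+\partial I_{[-1,1]}(\varphi)\ni\theta
$$

*has a global solution with these data. The equations hold almost everywhere, and for every $T>0$,*

$$
0\le\theta\in H^1(0,T;L^2)\cap L^2(0,T;H_N^2),\qquad \varphi\in H^1(0,T;H^1)\cap L^\infty(0,T;H^2_N).
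$$

I do not treat three dimensions or temperature-dependent coefficients. Uniqueness is claimed only in the class (b).

### The idea

The energy is scale invariant in two dimensions. For a higher norm $Y$, the usual estimates give at best $Y'\le CY^2$, and there is no a priori bound on $\int Y\,dt$.

To bound $Y(T)$, we use the functional

$$
\int_\Omega k(t)\log\Big(1+\frac{\theta\, e^{\varphi-\varphi(T)}}{k(t)}\Big),
$$

where the temperature level $k(t)$ increases as $t\uparrow T$. This functional is nonnegative, almost increasing, and bounded at time $T$ by the energy. We show that a concentrating solution must increase it at every scale it passes through. This limits the number of scales.

## 2. Preliminaries

We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm and $\|\cdot\|=\|\cdot\|_2$. The constants $c,C$, and those implicit in $\lesssim$, have the dependence stated in Theorem 1(c). In the versions without flow, delete all terms and estimates involving $u$.

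We use elliptic regularity, Agmon's inequality $\|g\|_\infty^2\lesssim\|g\|\|g\|_{H^2}$, Nash's inequality $\|g\|^2\lesssim\|g\|_1\|g\|_{H^1}$, and

$$
\|g\|_p\le C\sqrt p\,\|g\|^{2/p}\|g\|_{H^1}^{1-2/p},\qquad 2\le p<\infty, \tag{2.1}
$$

with $C$ independent of $p$ (see [9]). Summing the exponential series gives

$$
\int_{\{|g|>1\}}e^{2|g|}\le C(R)\|g\|^2\qquad\text{if }\|g\|_{H^1}\le R. \tag{2.2}
$$

### Local solutions

The function $w=\theta e^\varphi$ satisfies $D_tw=e^\varphi(\kappa\Delta\theta+S)$. In the unknowns $(u,\varphi,w)$ the system is semilinear:

$$
\begin{aligned}
u_t+\nu Au&=-\mathbb P(u\cdot\nabla u+\Delta\varphi\nabla\varphi),\\
w_t-\kappa\Delta w&=-(u+2\kappa\nabla\varphi)\cdot\nabla w+\kappa w(|\nabla\varphi|^2-\Delta\varphi)+e^\varphi S,\\
\varphi_t+\Delta^2\varphi&=\Delta(F'(\varphi)-\theta)-u\cdot\nabla\varphi\qquad\text{for (CH)},\\
\varphi_t-\Delta\varphi&=\theta-F'(\varphi)-u\cdot\nabla\varphi\qquad\qquad\text{for (AC)}.
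\end{aligned}\tag{2.3}
$$

Take the base space $\mathcal X_0=V^{3/8}\times H^{i}\times H^{9/8}$, with $i=5/8$ for (CH) and $i=11/8$ for (AC). The linear part of (2.3) is nonnegative and self-adjoint on $\mathcal X_0$, and its fractional power space of order $7/8$ is $\mathcal X$.

Recall that $H^{9/8}$ is an algebra, that $H^s_N=H^s$ for $0\le s<3/2$, and that $\mathbb P$ maps $H^s$ to $V^s$ for $0\le s<1/2$. Hence the right side of (2.3) is a smooth map $\mathcal O\to\mathcal X_0$.

By the theory of semilinear parabolic equations [10, §§3.3–3.4], each datum in $\mathcal O$ has a unique maximal solution in $C([0,T_*);\mathcal O)$. It depends continuously on the datum and is smooth in $t>0$ with values in $\mathcal X$. If it stays in a compact subset of $\mathcal O$, then $T_*=\infty$.

Repeated elliptic regularity in (2.3) gives smoothness on $\overline\Omega\times(0,T_*)$. If $0\le\theta_0\not\equiv0$, the maximum principle for $w$ gives $\theta>0$ there. Until the end of Proposition 6.1 we work with such a solution.

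### Basic estimates

The capillary force is

$$
f=-\mathbb P\operatorname{div}(\nabla\varphi\otimes\nabla\varphi)=\mathbb P\big((\mu+\theta)\nabla\varphi\big).
$$

Since $\int\mu v=-\int\sigma$, the non-thermal part of $E$ has derivative $\int(\theta v-S)=-\frac d{dt}\int\theta$. So $E$ is conserved, and

$$
\|u\|+\|\varphi\|_{H^1}+\|\theta\|_1\lesssim1. \tag{2.4}
$$

For regular $F$, (2.2) then gives $\|F'(\varphi)\|_4\lesssim1$. Set

$$
P=1+\int\sigma,\qquad N=P+\|\theta\|^2,\qquad U=\|\nabla u\|^2,\qquad G=\|\nabla\varphi\|_4^4 .
$$

Testing the definition of $\mu$ with $-\Delta\varphi$ gives

$$
G\lesssim\|\varphi\|_{H^2}^2\lesssim N. \tag{2.5}
$$

For (CH) we also have

$$
\|\mu\|_{H^1}\lesssim P^{1/2}. \tag{2.6}
$$

Indeed, it suffices to bound the mean $\bar\mu$, and hence $\|F'(\varphi)\|_1$. For singular $F$ this is a standard argument (cf. [11]). The mean $\bar\varphi$ is conserved, and $|F'(r)|\le CF'(r)(r-\bar\varphi)+C$. Testing with $\varphi-\bar\varphi$ gives

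$$
\int F'(\varphi)(\varphi-\bar\varphi)\le\int(\mu-\bar\mu+\theta)(\varphi-\bar\varphi)\lesssim P^{1/2}.
$$

Testing the momentum equation with $Au$ and the heat equation with $\theta$ gives

$$
U'+\nu\|Au\|^2\lesssim\|f\|^2+\|u\cdot\nabla u\|^2, \tag{2.7}
$$

$$
\tfrac12(\|\theta\|^2)'+\kappa\|\nabla\theta\|^2=\int\theta S-\int\theta^2v. \tag{2.8}
$$

The next inequality is a material-derivative version of an estimate in [3]:

$$
\begin{aligned}
\tfrac12P'+\|\nabla v\|^2+\int\theta v^2\le{}&\lambda\|v\|^2+\kappa\|\nabla\theta\|\|\nabla v\|+\int Sv\\
&+2\|\nabla u\|_4\|\nabla\varphi\|_4\|\nabla v\|+\|\nabla u\|\|\sigma\|.
\end{aligned}\tag{2.9}
$$

To prove it, apply $D_t$ to $\mu+\theta-F'(\varphi)=-\Delta\varphi$ and test with $v$. Integration by parts gives

$$
\int vD_t(-\Delta\varphi)=\|\nabla v\|^2-\int(\nabla u+\nabla u^T):\nabla\varphi\otimes\nabla v,
$$

$$
\int vD_t\theta=-\kappa\int\nabla\theta\cdot\nabla v-\int\theta v^2+\int Sv .
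$$

The term $-\int vD_t\mu$ equals $\frac12P'$ for (AC), and $\frac12P'+\int\nabla u:\nabla\mu\otimes\nabla\mu$ for (CH). Finally $\int F''(\varphi)v^2\ge-\lambda\|v\|^2$. This proves (2.9).

## 3. The monotonicity formula

Fix $T\in(0,T_*)$ and put $\chi(t)=\varphi(T)-\varphi(t)$. Given a positive function $k(t)$, define

$$
\Pi(t)=\int\frac{S}{\theta+ke^\chi}+\frac\kappa2\int\frac{|\nabla\theta|^2}{(\theta+ke^\chi)^2}.
$$

**Lemma 3.1.** *There is a constant $C_0$, independent of $T$ and $k$, such that for every nondecreasing $C^1$ function $k>0$ and every $t_0\in(0,T)$,*

$$
\int_{t_0}^Tk\,\Pi\,dt\le C_0+C_0\int_{t_0}^Tk\,dt. \tag{3.1}
$$

*Proof.* First let $k$ be constant, and put $b=\log(1+\theta e^{-\chi}/k)$. Since $\theta D_t(\log\theta+\varphi)=\kappa\Delta\theta+S$,

$$
D_tb=\frac{\kappa\Delta\theta+S-\theta\,u\cdot\nabla\varphi(T)}{\theta+ke^\chi}.
$$

Integration by parts and Young's inequality give

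$$
\int\frac{\Delta\theta}{\theta+ke^\chi}=\int\frac{|\nabla\theta|^2+ke^\chi\nabla\theta\cdot\nabla\chi}{(\theta+ke^\chi)^2}\ge\frac12\int\frac{|\nabla\theta|^2}{(\theta+ke^\chi)^2}-\frac12\|\nabla\chi\|^2 .
$$

By (2.4), it follows that $\frac d{dt}\int b\ge\Pi-C_0$.

For $a\ge0$, the function $k\mapsto k\log(1+a/k)$ is nondecreasing and takes values in $[0,a]$. So for nondecreasing $k(t)$, the functional $W=k\int b$ satisfies

$$
W'\ge k(\Pi-C_0),\qquad W(t_0)\ge0,\qquad W(T)\le\int\theta(T)\le C_0 .
$$

Integrating gives (3.1). ∎

The next lemma controls the weight $e^\chi$.

**Lemma 3.2.** *Let $0<T-t\le1$. Then $\|(\chi(t)-2)_+\|^2\lesssim T-t$ for (AC), and $\|(\chi(t)-2)_+\|^2\lesssim(T-t)^{1/2}$ for (CH).*

*Proof.* For singular $F$ we have $\chi\le2$. For regular $F$, the functions $\theta$, $F'(\varphi)$ and $u\cdot\nabla\varphi$ are bounded in $L^1$, and $\varphi$ is bounded in $H^1$. So for $0<r\le1$, (2.3) gives $\|e^{r\Delta}\varphi_t\|\lesssim r^{-1/2}$ for (AC) and $\|e^{r\Delta}\varphi_t\|\lesssim r^{-3/2}$ for (CH). Also $\|\chi-e^{r\Delta}\chi\|\lesssim r^{1/2}$. Take $r=T-t$ for (AC) and $r=(T-t)^{1/2}$ for (CH). ∎

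## 4. The bound (1.3) for (AC)

In this section put

$$
Y=P+U+2\kappa\|\theta\|^2,\qquad D=Y^2+\|\nabla\mu\|^2+\|\nabla\theta\|^2+\|Au\|^2 .
$$

By (2.1), (2.4) and (2.5),

$$
\|\mu\|_4^2+\|\theta\|_4^2+\|\nabla u\|_4^2\lesssim Y^{1/2}D^{1/2},\qquad \|u\|_4^2+\|\nabla\varphi\|_4^2\lesssim Y^{1/2}. \tag{4.1}
$$

Add (2.7), $4\kappa$ times (2.8), and twice (2.9). The term $2\kappa\|\nabla\theta\|\|\nabla v\|$ is absorbed on the left. By (4.1), every other term on the right is $\lesssim Y^{1/2}D^{3/4}$. Hence, for some $c_1>0$ and $C_1\ge1$,

$$
Y'+c_1D\le C_1Y^2. \tag{4.2}
$$

Call a time *active* if $c_1D\le2C_1Y^2$, and let $\mathcal A$ be the set of active times. Then

$$
Y'/Y\le-C_1Y+2C_1Y\mathbf 1_{\mathcal A}. \tag{4.3}
$$

**Lemma 4.1.** *There is a nondecreasing function $\Gamma$, with the same dependence as our constants, such that $Y\le\Gamma(\Pi)\,k$ at every active time $t<T$ with $1\le k\le1/(T-t)$.*

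*Proof.* Below, $\Gamma$ denotes various nondecreasing functions of $\Pi$. Let $\omega=\theta/k+e^\chi$ and $\zeta=(\log\omega-3)_+$. Then

$$
|\nabla\zeta|\le\frac{|\nabla\theta|}{\theta+ke^\chi}+|\nabla\chi|,\qquad \zeta\le\log_+(\theta/k)+(\chi-2)_+ .
$$

So $\|\nabla\zeta\|^2\lesssim1+\Pi$, and Lemma 3.2 and (2.4) give $\|\zeta\|^2\lesssim1/k$. By (2.2),

$$
\omega\le e^4+g,\qquad g:=e^{3+\zeta}\mathbf 1_{\{\zeta>1\}},\qquad \|g\|^2\le\Gamma/k .
$$

Since $\theta\le k\omega$, we get $\|\theta\|^2\le Ck+k\|\theta\|\|g\|$. Therefore $\|\theta\|^2\le\Gamma k$.

At an active time, (4.1) gives $\|S\|\lesssim Y^{3/2}$. By the Cauchy–Schwarz inequality,

$$
\Big(\int S\Big)^2\le k\Pi\int S\omega\le\Gamma\,(kY+k^{1/2}Y^{3/2}).
$$

Since $Y\lesssim1+\|\theta\|^2+\int S$, the ratio $y=Y/k$ satisfies $y^2\le\Gamma\,(1+y+y^{3/2})$. This bounds $y$ by a nondecreasing function of $\Pi$. ∎

**Proposition 4.2.** *$Y(T)\lesssim1+1/T$ for $0<T<T_*$.*

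*Proof.* Put

$$
h(t)=T-t+\frac1{Y(T)},\qquad z=hY,\qquad \mathcal A'=\mathcal A\cap\Big\{z\ge\frac1{4C_1}\Big\}.
$$

By (4.3),

$$
h\,(\log z)'\le-\tfrac12-C_1z+2C_1z\mathbf 1_{\mathcal A'} .
$$

Dividing by $h(1+z)$ gives

$$
\Big(\log\frac z{1+z}\Big)'\le-\frac1{2h}+\frac{2C_1}{h}\mathbf 1_{\mathcal A'} .
$$

Let $I=[T-\tau,T]$ with $0<\tau<T$, and let $\Lambda=\int_Idt/h=\log(1+\tau Y(T))$. Since $z(T)=1$, integration gives

$$
\tfrac12\Lambda\le\log2+2C_1\int_{I\cap\mathcal A'}\frac{dt}h. \tag{4.4}
$$

Now put $B=8C_0C_1$ and fix $\delta\in(0,1)$ with $4C_1\delta\,\Gamma(B)<1$. We may assume $Y(T)\ge2/\delta$. Take $\tau=\frac12\min(T,\delta)$ and $k=\delta/h$, so that $1\le k\le1/(T-t)$ on $I$.

On $I\cap\mathcal A'$ we have $Y/k=z/\delta>\Gamma(B)$. Lemma 4.1 forces $\Pi\ge B$ there. Lemma 3.1 now gives

$$
\delta B\int_{I\cap\mathcal A'}\frac{dt}h\le C_0+C_0\delta\Lambda .
$$

Inserting this in (4.4) yields $\frac14\Lambda\le\log2+\frac1{4\delta}$. Thus $\tau Y(T)\lesssim1$. ∎

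For singular $F$, the constants in this section depend on $F$ only through $\lambda$ and $\sup|F|$.

## 5. The bound (1.3) for (CH)

Here there are two critical scalings, $t\sim|x|^2$ and $t\sim|x|^4$. In addition, the term $\int|\nabla u|^2v$ in (2.9) loses a logarithm. We first show that the positivity of $\theta$ gains a logarithm, which removes the first scaling. Lemma 3.1 then handles the second.

### 5.1. A logarithmic gain

Let $m=(\log(e+N))^{-1/2}$ for regular $F$, and $m=(\log(e+N))^{-1}$ for singular $F$.

**Lemma 5.1.** *We have $G\lesssim m^2N$. For regular $F$ we also have $N^2\lesssim P^2+\sqrt m\,\|\nabla\theta\|^2$.*

*Proof.* By (2.5) we may assume that $N$ is large.

*Step 1: a one-sided bound.* We construct $\psi$ with $\partial_n\psi=0$ such that

$$
\|\varphi-\psi\|_\infty\lesssim m,\qquad -\Delta\psi=\rho-g,\qquad \rho\ge0,\qquad \|g\|_4\lesssim N^{1/2}, \tag{5.1}
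$$

$$
\|e^{r\Delta}\psi\|_\infty\lesssim m\log N\qquad\text{for }N^{-1}\le r\le1. \tag{5.2}
$$

For regular $F$ take $\psi=\varphi$, $\rho=\theta$ and $g=F'(\varphi)-\mu$. Then (5.1) follows from (2.6). For (5.2), use $\|e^{r\Delta}\varphi\|_\infty\lesssim r^{-1/p}\|\varphi\|_p$ and (2.1) with $p=\log N$.

For singular $F$ take $\psi=\eta(\varphi)$. Here $\eta$ is smooth and concave, $\eta(r)=r$ for $r\le1-2m$, and $\eta$ is constant for $r\ge1-m$. Since $F$ is bounded and $F''\ge-\lambda$, we have $F'(r)\le C/(1-r)$. Hence

$$
-\Delta\psi=-\eta''(\varphi)|\nabla\varphi|^2+\eta'(\varphi)\big(\theta+\mu-F'(\varphi)\big)\ge-|\mu|-C/m .
$$

So (5.1) holds with $g=|\mu|+C/m$. The bound (5.2) holds because $|\psi|\le1$.

*Step 2: averaging over scales.* For $0<s\le1$, the Neumann or periodic heat kernel $K_s$ satisfies the classical Gaussian bounds

$$
sK_s+s^{3/2}|\nabla_xK_s|\le Ce^{-|x-y|^2/(Cs)},\qquad sK_s\ge C^{-1}e^{-C|x-y|^2/s}.
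$$

Therefore $sK_s+s^{3/2}|\nabla_xK_s|\le C^2rK_r$ whenever $C^2s\le r\le1$.

Let $s_0=N^{-5/6}$, $r_1=N^{-3/4}$ and $r_2=N^{-2/3}$. Apply the last inequality to $\rho\ge0$ and integrate against $dr/r$ over $[r_1,r_2]$. For $0<s\le s_0$ we obtain

$$
(\log N)\big(se^{s\Delta}\rho+s^{3/2}|\nabla e^{s\Delta}\rho|\big)\lesssim\int_{r_1}^{r_2}e^{r\Delta}\rho\,dr=e^{r_1\Delta}\psi-e^{r_2\Delta}\psi+\int_{r_1}^{r_2}e^{r\Delta}g\,dr .
$$

The last integral is bounded by $Cr_2^{3/4}\|g\|_4\lesssim1$. By (5.2),

$$
s\|e^{s\Delta}\rho\|_\infty+s^{3/2}\|\nabla e^{s\Delta}\rho\|_\infty\lesssim m,\qquad 0<s\le s_0. \tag{5.3}
$$

*Step 3: the bound on $G$.* Write

$$
e^{s\Delta}\varphi=e^{s\Delta}(\varphi-\psi)+e^{s_0\Delta}\psi+\int_s^{s_0}e^{r\Delta}(\rho-g)\,dr .
$$

Use (5.1)–(5.3) and $\|\nabla e^{r\Delta}g\|_\infty\lesssim r^{-3/4}\|g\|_4$. This gives

$$
\|\nabla e^{s\Delta}\varphi\|_\infty\lesssim ms^{-1/2}+R,\qquad R:=N^{5/12}\log N,\qquad 0<s\le s_0 .
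$$

We now use Hedberg's pointwise interpolation argument [12]. Let $M$ be the Hardy–Littlewood maximal function of $\Delta\varphi$. The kernel bound gives

$$
|\nabla\varphi-\nabla e^{s\Delta}\varphi|\le\int_0^s|\nabla e^{r\Delta}\Delta\varphi|\,dr\lesssim s^{1/2}M .
$$

At each point $x$ choose $s=\min(s_0,m/M(x))$. Then $|\nabla\varphi|\lesssim\sqrt{mM}+R$, and so $|\nabla\varphi|^4\lesssim m^2M^2+R^2|\nabla\varphi|^2$. Integrating and using (2.5), we get $G\lesssim m^2N+R^2\lesssim m^2N$.

*Step 4: the bound on $N$.* For regular $F$ we have $\rho=\theta$. By (5.3) and (2.4),

$$
\|\theta\|^2\le\int\theta e^{s\Delta}\theta+s\|\nabla\theta\|^2\le Cm/s+s\|\nabla\theta\|^2 .
$$

Take $s=\sqrt m/N$. Then $N^2\le PN+C\sqrt m\,N^2+\sqrt m\,\|\nabla\theta\|^2$, which gives the claim for large $N$. ∎

### 5.2. A differential inequality with only $P^2$ on the right

Put

$$
Q=\|A^{1/4}u\|^2,\qquad J=\|A^{3/4}u\|^2,\qquad \ell=\log(e+Q),
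$$

$$
D=N^2+\|\nabla v\|^2+\int\theta v^2+\|\nabla\theta\|^2+\|Au\|^2+\ell QJ .
$$

**Lemma 5.2.** *There is a functional $Y\ge P$, comparable to $N+U+\ell Q^2$, such that*

$$
Y'+c_1D\le C_1P^2,\qquad D\gtrsim\frac{Y^2}{\log(e+Y)}. \tag{5.4}
$$

*Proof.* Call a quantity $X\ge0$ *negligible* if $X\le\varepsilon D+C_\varepsilon P^2$ for every $\varepsilon>0$. We write $\mathcal N$ for any negligible quantity. If $X$ is negligible and $0<a\le1$, then $X^aD^{1-a}$ is negligible by Young's inequality. In particular, so is every power $D^a$ with $a<1$.

*Step 1: negligible quantities.* Interpolation and (2.4) give

$$
Q^2\lesssim U,\qquad U^2\le QJ\le D/\ell,\qquad U^2\le Q^{4/3}D^{2/3}. \tag{5.5}
$$

Using the second bound for large $Q$ and the third for bounded $Q$, we see that $U^2$ is negligible.

For regular $F$, Lemma 5.1 shows that $N^2$ is negligible.

For both types of potential, $(\ell G)^2$ is negligible, and hence so is $G^2$. To see this, note that $\ell\lesssim\log(e+D)$.

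* If $N\le D^{1/4}$, then $\ell G\lesssim D^{1/4}\log(e+D)$.
* If $N>D^{1/4}$, then $\ell\lesssim\log(e+N)$. Lemma 5.1 gives $\ell G\lesssim N$ for regular $F$, and $\ell G\lesssim N/\log(e+N)$ for singular $F$.

In each case the square of the bound is negligible.

We shall also use the following consequences of (2.1), (2.6) and $\|v\|^2=-\int\nabla\mu\cdot\nabla v$:

$$
\begin{gathered}
\|v\|^2\le P^{1/2}D^{1/2},\qquad \|\sigma\|\lesssim P^{1/2}\|v\|\le P^{3/4}D^{1/4},\\
\|\nabla u\|_4^2\lesssim U^{1/2}D^{1/2}\le D^{3/4},\qquad \|\mu\|_4+\|\theta\|_4\lesssim D^{3/8}.
\end{gathered}\tag{5.6}
$$

The two expressions for $f$ give

$$
\|f\|\lesssim G^{1/4}D^{3/8},\qquad \|A^{-1/2}f\|\le G^{1/2}. \tag{5.7}
$$

*Step 2: the chemical potential.* Four of the terms in (2.9) are negligible by (5.6):

$$
\|v\|^2+\|\sigma\|\|v\|+\|\nabla u\|\|\sigma\|\lesssim PD^{1/2},\qquad \|\nabla u\|_4\|\nabla\varphi\|_4\|\nabla v\|\lesssim G^{1/4}D^{7/8}.
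$$

For the viscous heating we use Yudovich's choice of exponent, as in [3]. Let $p=2+\log D$. Since $\int v=0$, (2.1) and (5.6) give

$$
\int|\nabla u|^2|v|\le\|v\|_p\,U^{1-2/p}\|\nabla u\|_4^{4/p}\lesssim\sqrt p\,(1+U)\|\nabla v\| .
$$

If $Q\ge D^{1/8}$, then $pU^2\lesssim\ell QJ$. Otherwise $pU^2\le pD^{5/6}$ by (5.5), which is negligible. Therefore

$$
P'+\|\nabla v\|^2+2\int\theta v^2\le C\big(\|\nabla\theta\|^2+\ell QJ\big)+\mathcal N. \tag{5.8}
$$

*Step 3: the temperature.* By (5.6), $\int\theta S\lesssim U^{1/2}D^{3/4}+PD^{1/2}$, which is negligible.

For regular $F$ put $\Theta=\|\theta\|^2$. The remaining term in (2.8) is negligible, because

$$
\int\theta^2|v|\le\Big(\int\theta v^2\Big)^{1/2}\Big(\int\theta^3\Big)^{1/2}\lesssim N^{1/2}D^{3/4}.
$$

For singular $F$ put $\Theta=\|\theta e^\varphi\|^2$, which is comparable to $\|\theta\|^2$. Then

$$
\tfrac12\Theta'+\kappa\int e^{2\varphi}|\nabla\theta|^2=\int e^{2\varphi}\theta\,(S-2\kappa\nabla\varphi\cdot\nabla\theta),
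$$

and $\int\theta|\nabla\varphi||\nabla\theta|\lesssim G^{1/4}D^{7/8}$ is negligible. In both cases,

$$
\Theta'+c\|\nabla\theta\|^2\le\mathcal N. \tag{5.9}
$$

*Step 4: the velocity.* We have $\|u\cdot\nabla u\|^2\lesssim UD^{1/2}$. So (2.7) and (5.7) give

$$
U'+\nu\|Au\|^2\le\mathcal N. \tag{5.10}
$$

It remains to produce the dissipation $\ell QJ$ needed in (5.8). Test the momentum equation with $A^{1/2}u$. Since $H^{1/2}\subset L^4$, the convective term is $\lesssim(QJU)^{1/2}$. By (5.7), $\|A^{-1/4}f\|^2\lesssim G^{3/4}D^{3/8}$. Hence

$$
Q'+\nu J\lesssim G^{3/4}D^{3/8}+QU .
$$

Let $\Phi_0=\int_0^Qs\log(e+s)\,ds$, which is comparable to $\ell Q^2$. Multiply the last inequality by $\ell Q$, and use $Q\lesssim(D/\ell)^{1/4}$ from (5.5):

$$
\Phi_0'+\nu\ell QJ\le C(\ell G)^{3/4}D^{5/8}+C_2U\Phi_0 .
$$

The first term on the right is negligible. To remove the second, use the kinetic energy inequality $(\|u\|^2)'+\nu U\le G/\nu$, and put

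$$
\Phi=\exp\big(C_2\|u\|^2/\nu\big)\,\Phi_0 .
$$

The exponential factor is bounded by (2.4). Its derivative cancels $C_2U\Phi_0$ at the cost of a term $CG\Phi_0\lesssim\ell G\,D^{1/2}$, which is negligible. Thus

$$
\Phi'+\nu\ell QJ\le\mathcal N. \tag{5.11}
$$

*Step 5: summation.* Set $Y=P+U+C_3(\Theta+\Phi)$ with $C_3$ large, and add (5.8)–(5.11) with these weights. Nash's inequality gives $N^2\lesssim P^2+\|\nabla\theta\|^2$. So $Y'+cD\le CP^2+\mathcal N$, which yields the first inequality in (5.4).

By (5.5), $Y\lesssim N+\ell U\lesssim\sqrt{\ell D}$ and $\ell\lesssim\log(e+Y)$. This is the second inequality. ∎

### 5.3. Using the monotonicity formula

**Proposition 5.3.** *$Y(T)\lesssim1+T^{-2}$ for $0<T<T_*$.*

*Proof.* Let $\mathcal A=\{t:c_1D\le2C_1P^2\}$. By (5.4) and $P\le Y$,

$$
\frac{Y'}Y\le-\frac{cY}{\log(e+Y)}+C_1P\,\mathbf 1_{\mathcal A}. \tag{5.12}
$$

We may assume $Y(T)\ge4$. Put

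$$
\tau=\tfrac14\min(T,1),\qquad I=[T-\tau,T],\qquad h=T-t+\frac1{Y(T)},\qquad z=hY,\qquad k=h^{-1/2}.
$$

Then $h\le1/2$ on $I$, and $\int_Ik\,dt\le2$. Lemma 3.1 gives

$$
\int_Ik\Pi\,dt\lesssim1. \tag{5.13}
$$

By (2.2) and Lemma 3.2, the weight $\omega=\theta/k+e^\chi$ satisfies $\omega\le e^3+g$, where $g\ge0$ and $\|g\|_1\lesssim h^{1/2}$. For $t\in I\cap\mathcal A$, Agmon's inequality gives $\|\nabla\mu\|_\infty^2\lesssim\|\nabla\mu\|\|\nabla v\|\lesssim P^{3/2}$. Therefore

$$
(P-1)^2\le k\Pi\int\sigma\omega\lesssim k\Pi\,\big(P+h^{1/2}P^{3/2}\big).
$$

It follows that $P\mathbf 1_{\mathcal A}\lesssim(1+k\Pi)(1+\sqrt z)$ on $I$.

Next we claim that

$$
1+\frac{z}{\log(e+Y)}\gtrsim\frac{1+\sqrt z}{\sqrt{\log(1/h)}}\qquad\text{on }I .
$$

If $Y\le h^{-2}$, then $\log(e+Y)\lesssim\log(1/h)$, and the claim follows from $1+a\ge2\sqrt a$. If $Y>h^{-2}$, then $z>\sqrt Y\ge1$, so $z/\log(e+Y)\gtrsim\sqrt z$.

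Let $\Psi(z)=2\log\frac{\sqrt z}{1+\sqrt z}$. Then $\Psi\le0$ and $z\Psi'(z)=1/(1+\sqrt z)$. Since $z'/z=-1/h+Y'/Y$, (5.12) and the last two estimates give

$$
\frac d{dt}\Psi(z)\le-\frac c{h\sqrt{\log(1/h)}}+C(1+k\Pi).
$$

Integrate over $I$, using $z(T)=1$ and (5.13). We obtain

$$
\sqrt{\log Y(T)}\le\sqrt{\log(1/\tau)}+C .
$$

Hence $Y(T)\lesssim\tau^{-2}$. ∎

## 6. Proof of Theorem 1

**Proposition 6.1.** *For $\tau\le t<T_*$, the solution lies in a compact subset of $\mathcal O$ with the dependence stated in Theorem 1(d).*

*Proof.* Write $g\in L^pX$ if, for each $\tau>0$, the norm of $g$ in $L^p((t,t+1)\cap(0,T_*);X)$ is at most $C_\tau$ for all $t\ge\tau$. Write $s-$ for every exponent slightly below $s$. Duhamel's formula gives the following smoothing rule.

> If $B\ge0$ is self-adjoint on $X$, $y\in L^\infty X$ and $y_t+By\in L^pX$, then $y\in L^\infty D(B^\alpha)$ for $\alpha<1-1/p$.

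*Step 1: first bounds.* By Sections 4 and 5,

$$
u\in L^\infty H^1\cap L^2H^2,\quad \varphi\in L^\infty H^2,\quad \theta\in L^\infty L^2\cap L^2H^1,\quad v\in L^2H^1,\quad S\in L^2L^2 .
$$

Testing the heat equation with $-\Delta\theta$ gives

$$
(\|\nabla\theta\|^2)'+\kappa\|\Delta\theta\|^2\lesssim\big(\|u\|_{H^2}^2+\|v\|_{H^1}^2\big)\|\theta\|_{H^1}^2+\|S\|^2. \tag{6.1}
$$

By the uniform Gronwall lemma, $\theta$ and $w$ lie in $L^\infty H^1\cap L^2H^2$. Also $u\cdot\nabla u+\Delta\varphi\nabla\varphi\in L^\infty L^{2-}$, so the smoothing rule gives $u\in L^\infty V^{2-}$.

For singular $F$ let $\beta(r)=F'(r)+\lambda r-F'(0)$. This function is nondecreasing and vanishes at $0$.

*Step 2: $\theta$ is bounded.* We first show that $\sigma\in L^4L^2$. For (CH) this follows from (5.6).

For (AC), we have $F'(\varphi)\in L^pL^p$ for all $p<\infty$. This is clear for regular $F$. For singular $F$, test the phase equation with $\zeta(t)^p|\beta(\varphi)|^{p-2}\beta(\varphi)$, where $\zeta$ is a time cutoff. Then use $0\le\int_0^r|\beta|^{p-2}\beta\le|\beta(r)|^{p-1}$ and Young's inequality. Maximal $L^p$ regularity for the heat equation now gives $\mu=-D_t\varphi\in L^pL^p$, and hence $\sigma\in L^4L^2$.

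Since $\nabla w\in L^4L^4$ and $w\in L^4L^\infty$, the right side of the $w$-equation in (2.3) lies in $L^4L^2$. So $w$ and $\theta$ lie in $L^\infty H^{3/2-}\subset L^\infty L^\infty$.

*Step 3: separation for singular $F$.* For (AC), the function $y(t)=\max\varphi(t)$ satisfies $y'\le C_\tau-F'(y)$ for almost every $t\ge\tau/2$. Since $F'(r)\to\infty$ as $r\uparrow1$, we get $y\le1-\delta_\tau$ for $t\ge\tau$. The minimum is treated in the same way.

For (CH), test the definition of $\mu$ with $|\beta(\varphi)|^{p-2}\beta(\varphi)$. Since $\mu+\theta\in L^\infty H^1$, (2.1) gives $\|\beta(\varphi)\|_p\le C_\tau\sqrt p$. This is the usual two-dimensional route to separation (cf. [11]).

Suppose that $\varphi(x_0,t)=1-s$ with $s$ small. Since $\varphi\in L^\infty C^{1/2}$, we have $\varphi\ge1-2s$ on a set of measure at least $c_\tau s^4$. Taking $p=|\log s|$ gives $\beta(1-2s)\le C_\tau\sqrt{|\log s|}$. By the hypothesis on $F$, this forces $s\ge\delta_\tau$. The same argument applies near $-1$.

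*Step 4: higher norms.* Now $F$ is smooth on a fixed compact interval containing the range of $\varphi$. We apply the smoothing rule repeatedly to (2.3). All bounds in this step are $L^\infty$ in time.

* For (CH), $\theta\in H^{3/2-}$ gives $\varphi\in H^{7/2-}$, and so $\sigma\in L^{2-}$. Hence $w,\theta\in H^{2-}$. Then $\varphi\in H^{4-}$ and $\sigma\in H^{1-}$.
* For (AC), we get $\varphi\in H^{3-}$ and then $\varphi\in H^{7/2-}$. Hence $\sigma\in H^1$ and $w\in H^{2-}$.

In both cases we next get $u\in V^{5/2-}$. The right side of the $w$-equation then lies in $H^{1-}$, so $w,\theta\in H^{3-}$. For (CH) this finally gives $\varphi\in H^{5-}$.

Each of these exponents exceeds the corresponding one in $\mathcal X$. Together with Step 3, this proves compactness in $\mathcal O$. ∎

Consequently $T_*=\infty$. For data in $\mathcal O$, this proves (a), (b), (c) and the bounds in (d).

### Data of finite energy

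Approximate the data by $(e^{-A/n}u_0,\,e^{\Delta/n}\varphi_0,\,e^{\Delta/n}\theta_0)\in\mathcal O$. The energies converge and $\bar\varphi_0$ is unchanged.

By Proposition 6.1 and a diagonal argument, a subsequence of the solutions converges in $\mathcal O$ at each time $1,\frac12,\frac13,\dots$. By continuous dependence, it converges locally uniformly on $(0,\infty)$ to a smooth solution with $\theta\ge0$. This solution has the energy of the data and satisfies the bounds in (c) and (d). It remains to identify its initial value.

Let $b=\log(1+\theta e^\varphi)$, and define $b_0$ in the same way from the data. The function $b$ is bounded in $L^2$, uniformly in time, and

$$
D_tb=\frac{\kappa\Delta\theta+S}{\theta+e^{-\varphi}} .
$$

The computation in Lemma 3.1, with a smooth weight $\zeta(x)^2$, gives for the approximate solutions

$$
\frac d{dt}\int\zeta^2b\ge\int\frac{\zeta^2S}{\theta+e^{-\varphi}}-C_\zeta. \tag{6.2}
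$$

This has two consequences.

First, take $\zeta=1$. Since $\|\theta+e^{-\varphi}\|_1\lesssim1$, we get $\int_0^1\|\sqrt\sigma\|_1^2\,dt\lesssim1$. With (2.4), the equations show that the approximate $u$ and $\varphi$ are weakly equicontinuous in time. So, for the limit solution, $u(t)\rightharpoonup u_0$ in $L^2$ and $\varphi(t)\rightharpoonup\varphi_0$ in $H^1$ as $t\downarrow0$. By compactness and (2.2), $e^{-\varphi(t)}\to e^{-\varphi_0}$ in $L^2$ and $\int F(\varphi(t))\to\int F(\varphi_0)$. Conservation of energy then gives

$$
\limsup_{t\downarrow0}\int\theta(t)\le\int\theta_0. \tag{6.3}
$$

Second, (6.2) gives $\int\zeta^2b(t)\ge\int\zeta^2b_0-C_\zeta t$. So every weak $L^2$ limit point of $b(t)$ as $t\downarrow0$ is at least $b_0$.

Since $b,b_0\ge0$, Taylor's formula gives

$$
\theta=e^{-\varphi}(e^b-1)\ge e^{-\varphi}\Big(e^{b_0}-1+e^{b_0}(b-b_0)+\tfrac12(b-b_0)^2\Big).
$$

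Integrate this over $\Omega_R=\{b_0\le R\}$. As $t\downarrow0$,

$$
\int_\Omega\theta(t)\ge\int_{\Omega_R}\theta_0+\frac12\int_{\Omega_R}e^{-\varphi(t)}(b(t)-b_0)^2-o(1).
$$

Since $R$ is arbitrary, (6.3) shows that $\int\theta(t)\to\int\theta_0$ and that $b(t)\to b_0$ in measure. Thus $\theta(t)\to\theta_0$ in measure, and in $L^1$ by Scheffé's lemma. Conservation of energy now makes the convergence of $u$ and $\nabla\varphi$ strong in $L^2$. Finally, the strong maximum principle gives $\theta>0$ for $t>0$.

### Long-time behaviour

The entropy $\int(\log\theta+\varphi)$ is bounded above, and its derivative is $\int(S/\theta+\kappa|\nabla\theta|^2/\theta^2)$. Since $\theta\le C$ for $t\ge1$,

$$
\int_1^\infty\!\!\int_\Omega\big(S+|\nabla\theta|^2\big)<\infty .
$$

By continuous dependence, the solution starting from any limit point has $S=0$ and $\nabla\theta=0$. Then $u=0$, $\varphi_t=0$ and $\theta_t=0$. This completes the proof of Theorem 1. ∎

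## 7. Proof of Theorem 2

Apply Theorem 1 to (1.2) with $F_\varepsilon=F_0+\varepsilon F_{\log}$ and the data

$$
\varphi_\varepsilon(0)=(1-\varepsilon)e^{\varepsilon\Delta}\varphi_0,\qquad \theta_\varepsilon(0)=e^{\varepsilon\Delta}\theta_0+\varepsilon .
$$

The constants of Section 4 are independent of $\varepsilon$. Since $\varepsilon F_{\log}'(1-\varepsilon)\to0$, the values $Y(0)$ are bounded. Using (4.2) for short times and Proposition 4.2 afterwards, we bound $\sup_tY$ and $\int_0^TD\,dt$ uniformly in $\varepsilon$.

Together with (6.1), this bounds $(\varphi_\varepsilon,\theta_\varepsilon)$ in the spaces of the theorem. It also bounds $\xi_\varepsilon=\varepsilon F'_{\log}(\varphi_\varepsilon)$ in $L^\infty(0,T;L^2)$.

Pass to weak limits $(\varphi,\theta,\xi)$ along a diagonal subsequence. By the Aubin–Lions lemma, $\varphi_\varepsilon\to\varphi$ in $C([0,T];H^1)$ and $\theta_\varepsilon\to\theta$ in $C([0,T];L^2)$. For every measurable $y$ with $|y|\le1$, convexity gives $\iint\xi_\varepsilon(y-\varphi_\varepsilon)\le C_T\varepsilon$. Hence $\xi\in\partial I_{[-1,1]}(\varphi)$, and the phase inclusion holds.

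Testing the approximate phase equation with $\partial_t\varphi_\varepsilon$ gives

$$
\int_0^T\|\partial_t\varphi_\varepsilon\|^2=\int_0^T\!\!\int\theta_\varepsilon\,\partial_t\varphi_\varepsilon-\Big[\int\Big(\tfrac12|\nabla\varphi_\varepsilon|^2+F_\varepsilon(\varphi_\varepsilon)\Big)\Big]_0^T .
$$

The limit satisfies the same identity with $F_0$, because $\xi\varphi_t=0$ almost everywhere. The right sides converge, so $\partial_t\varphi_\varepsilon\to\varphi_t$ strongly in $L^2(\Omega\times(0,T))$. We can therefore pass to the limit in the heat equation. ∎
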